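\documentclass[aps,amsmath,amssymb]{revtex4}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{{\bf Mass bounds on the extreme orbital period of black holes beyond spherical symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hod showed that the fastest equatorial circle around a Kerr black hole is a null geodesic, and Peng extended this result to Kerr black holes with scalar hair. We ask how long such an orbit can take, and prove that the dominant energy condition bounds its period in terms of the total mass $M$. For a static black hole with no spatial symmetry, the extreme period is defined by a min-max over loops. It is attained by a closed light ray and is at most a universal multiple of $M$. For a rotating, axisymmetric and circular black hole, each sense of rotation has a light ring with period below $360\pi M$. With reflection symmetry, the fastest equatorial light ring has period below $37\pi M$. No sign condition is placed on the pressures, so the bounds apply to Kerr black holes with scalar hair.
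\end{abstract}

\maketitle

\section{Introduction}

A black hole can bend light into closed orbits. These orbits govern its shadow, its strong lensing and its high-frequency ringing \cite{BPT,Perlick,Cardoso}. Cunha and Herdeiro proved that a non-extremal, stationary, axisymmetric and circular black hole has at least one circular null geodesic, or light ring, for each sense of rotation \cite{CH}. Their argument is topological and gives no information about the period.

Light rings also solve a problem of least time. Hod found that the equatorial circle of extreme orbital period around a Kerr black hole is a null geodesic, in analogy with Fermat's principle \cite{Hod1,Hod2}. Peng \cite{Peng} proved the same for the scalar hairy black holes of Herdeiro and Radu \cite{HR}, and suggested that it holds whenever there is axial and reflection symmetry.

These results locate the fastest orbit, and later work has tried to bound its period $T_{\min}$ by the ADM mass $M$. There is no universal positive lower bound on $T_{\min}/M$ \cite{PL1,PL2}. In the other direction, the Schwarzschild value $6\sqrt3\pi M$ has been proposed as an upper bound \cite{Up1,Up2}, and there are related conjectures for shadows \cite{LL,FL}. Yang and L\"u proved the bound for static spherical black holes obeying the weak and strong energy conditions \cite{YL}. Peng and Liu proved it for static spherical metrics with $g_{tt}g_{rr}=-1$ and non-negative density \cite{PL1}. For rotating black holes, these works examine particular solutions. Without axial symmetry there are no preferred circles, so even the definition of the period has to change.

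In this work we bound the extreme period by the mass without spherical symmetry, assuming only the dominant energy condition on the matter. The constants are larger than $6\sqrt3\pi$ and are not claimed to be sharp. Section II treats static black holes with no spatial symmetry (Theorem 1). Section III treats rotating black holes, including the class considered in \cite{Peng} (Theorem 2). Section IV summarizes the results.

We set the gravitational constant and the speed of light to one. The letter $c$ denotes positive universal constants that may change from line to line, and $x_\pm=\max(\pm x,0)$.

\section{The extreme orbital period in static black holes without symmetry}

\subsection{The period and the closed null geodesic}

We consider a solution of the Einstein equations of the form
\begin{equation}\label{static}
ds^2=-N^2dt^2+g ,
\end{equation}
where $g$ is a metric on a manifold $S$ diffeomorphic to $\mathbb R^3$ minus an open ball. The boundary is a regular non-degenerate horizon. That is, $g$ and $N$ are smooth up to $\partial S$, the boundary is totally geodesic, $N=0$ and $\nabla N\ne0$ on it, and $N>0$ elsewhere. At infinity,
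\[
g_{ij}=\delta_{ij}+O(r^{-1}),\qquad N=1-M/r+O(r^{-2}),
\]
and each derivative improves the decay by one power of $r$. The scalar curvature $R$ of $g$ is integrable, and $M$ is the ADM mass.

Let $\epsilon$ be the energy density, $p_{ij}$ the stress and $\nu=\ln N$. For a surface $\Sigma$, let $n$ be the unit normal, $A$ the second fundamental form, $H$ its trace, $A^\circ$ its trace-free part and $K$ the Gauss curvature. The Einstein equations give $R=16\pi\epsilon$, $\Delta N=4\pi N(\epsilon+{\rm tr}\,p)$ and
\begin{equation}\label{gauss}
K=\det A+\Delta_\Sigma\nu+|\nabla_\Sigma\nu|^2+H\partial_n\nu-8\pi p_{nn}.
\end{equation}
The dominant energy condition says that $|p_{nn}|\le\epsilon$ in every direction. Therefore
\begin{equation}\label{dec}
R\ge0,\qquad \Delta\nu+|\nabla\nu|^2\le R,\qquad 8\pi|p_{nn}|\le R/2 .
\end{equation}

The shortest time needed to travel around a loop $\ell$ is $T[\ell]=\oint_\ell dl/N$. This is its length in the optical metric $g/N^2$, whose geodesics are the spatial paths of light rays \cite{Perlick}. A single loop can always be shrunk to a point, so we use families of loops that slip over the black hole. A \emph{sweepout} is a continuous family $\ell_s$, $0\le s\le1$, of loops in the interior of $S$ that begins and ends with point loops and defines a homotopically non-trivial map $S^2\to S$. We define the extreme period by
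\begin{equation}\label{Tstar}
T_*=\inf_{\rm sweepouts}\ \max_s T[\ell_s].
\end{equation}
This is Birkhoff's invariant of the optical metric. Gibbons used the same invariant, for the horizon metric, in the hoop conjecture \cite{Gibbons}. For the Schwarzschild black hole $T_*=6\sqrt3\pi M$.

The classical min-max argument \cite{Birkhoff,Klingenberg,BG} shows that a light ray attains $T_*$. In the optical metric a surface has second fundamental form $N^{-1}(A-g\,\partial_n\nu)$. Hence the level sets of $N$ near the horizon and the large coordinate spheres are strictly convex, as boundaries of the region between them. Such regions $S_1\subset S_2\subset\cdots$ exhaust the interior of $S$.

Birkhoff's shortening process keeps loops inside $S_j$. It produces a non-constant closed geodesic whose length $T_j$ is the min-max value over sweepouts in $S_j$. By convexity all closed geodesics lie in $S_1$, provided $S_1$ is large enough. Their lengths are therefore bounded away from zero, and a subsequence converges to a closed geodesic of length $\lim T_j=T_*$.

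To bound $T_*$ we must construct one fast sweepout. We first find a suitable sphere around the horizon and then sweep it out.

\subsection{A sphere around the horizon}

Let $w$ be harmonic on $S$, with $w=1$ on the horizon and $w\sim C/r$ at infinity. Put
\[
\tau=C/w\in[C,\infty),\qquad \lambda=|\nabla\ln\tau|,\qquad \psi=\ln|\nabla\tau| .
\]
Let $\Sigma_\tau$ be the level sets of $\tau$, with $n$ pointing outwards. A regular level set is connected. Indeed, by the maximum principle each component encloses the horizon, and $w$ would be constant between two such components. From $\Delta w=0$ we have
\begin{equation}\label{harm}
H=2\lambda-\partial_n\psi,\qquad \int_{\Sigma_\tau}\lambda\,dA=4\pi\tau .
\end{equation}

We use the monotonicity formula of Agostiniani, Mazzieri and Oronzio \cite{AMO}; see \cite{AMMO} for manifolds with a minimal boundary. For regular values of $\tau$ define
\begin{align*}
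F(\tau)&=4\pi\tau+\tau\int_{\Sigma_\tau}(\lambda^2-\lambda H)\,dA,\\
D(\tau)&=4\pi\,{\rm genus}(\Sigma_\tau)+\int_{\Sigma_\tau}\Big(|\nabla_\Sigma\psi|^2+\tfrac34(\partial_n\psi)^2+\tfrac12R+\tfrac12|A^\circ|^2\Big)dA .
\end{align*}
The formula states that $F'=D$ at regular values, and that $F(\tau_2)-F(\tau_1)\ge\int_{\tau_1}^{\tau_2}D\,d\tau$ even when critical values lie between $\tau_1$ and $\tau_2$. Moreover, $\lim_{\tau\to\infty}F\le8\pi M$. Since $H=0$ on the horizon, $F(C)\ge4\pi C$. We obtain
\begin{equation}\label{amo}
F\ge0,\qquad 0<C\le2M,\qquad \int_C^\infty D\,d\tau\le8\pi M .
\end{equation}

Next consider
\[
I(\tau)=\int_{\Sigma_\tau}\lambda^2dA,\qquad Q(\tau)=\int_{\Sigma_\tau}\min(N,1)\,\lambda^2dA .
\]
Both tend to $4\pi$ at infinity. They are the fluxes of the locally Lipschitz fields $\lambda\nabla\ln\tau$ and $\min(N,1)\lambda\nabla\ln\tau$, so they extend to absolutely continuous functions. Since ${\rm div}(\lambda\nabla\ln\tau)=\lambda^2\partial_n\psi$, we have
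\begin{equation}\label{IQ}
\tau I'=\int_{\Sigma_\tau}\lambda\,\partial_n\psi\,dA,\qquad
|\tau Q'|\le\int_{\Sigma_\tau}\lambda\big(|\partial_n\psi|+|\partial_n\nu|\big)dA .
\end{equation}
The first relation and (\ref{harm}) give $[(I-4\pi)/\tau]'=F/\tau^3\ge0$. Hence $I\le4\pi$.

So far only $R\ge0$ has been used. To control the redshift, we multiply the second inequality in (\ref{dec}) by $\chi^2|\nabla\tau|$, where $\chi=1-w$, and integrate by parts. Note that $|\nabla\tau|dV=d\tau\,dA$. The horizon term vanishes because $\chi/N$ is bounded. The term on a distant level set tends to $4\pi M>0$ and can be dropped. Thus
\[
\int\chi^2|\nabla\nu|^2d\tau\,dA\le\int\Big[R+\chi\nabla\nu\cdot(2\nabla\chi+\chi\nabla\psi)\Big]d\tau\,dA ,
\]
and Young's inequality gives
\[
\int\chi^2|\nabla\nu|^2d\tau\,dA\le\int\big(2R+8|\nabla\chi|^2+2|\nabla\psi|^2\big)d\tau\,dA\le cM .
\]
In the last step we used (\ref{amo}) and $\int|\nabla\chi|^2d\tau\,dA=\int w^2I\,d\tau\le4\pi C$.

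For $\tau\ge4M$ we have $\chi\ge1/2$. Therefore
\begin{equation}\label{E}
E(\tau)=D(\tau)+\int_{\Sigma_\tau}|\nabla\nu|^2dA\qquad\text{satisfies}\qquad\int_{4M}^\infty E\,d\tau\le cM .
\end{equation}
By (\ref{IQ}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{Q}
|Q(\tau)-4\pi|\le c\int_\tau^\infty\frac{\sqrt{E(\tau')}}{\tau'}\,d\tau'\le c\sqrt{M/\tau}\qquad(\tau\ge4M).
\end{equation}

Let $L$ be a large universal number, to be fixed below. By (\ref{E}), (\ref{Q}) and Sard's theorem, there is a regular value with
\begin{equation}\label{good}
LM\le\tau\le2LM,\qquad E(\tau)\le c/L<4\pi,\qquad Q(\tau)\ge3\pi .
\end{equation}
The surface $\Sigma=\Sigma_\tau$ has genus zero, so it is a sphere enclosing the horizon.

We give $\Sigma$ the metric $\gamma=\lambda^2g|_\Sigma$, whose area is $I\le4\pi$. Its curvature satisfies $K_\gamma dA_\gamma=(K-\Delta_\Sigma\psi)dA$. Insert (\ref{gauss}), $\det A=H^2/4-|A^\circ|^2/2$ and (\ref{harm}). The result is
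\begin{equation}\label{Kgamma}
K_\gamma=1+\Delta_\gamma\eta+q,\qquad \eta=\nu-\psi,
\end{equation}
where
\[
\lambda^2q=-\lambda\partial_n\psi+\tfrac14(\partial_n\psi)^2-\tfrac12|A^\circ|^2+|\nabla_\Sigma\nu|^2+(2\lambda-\partial_n\psi)\partial_n\nu-8\pi p_{nn}.
\]
The optical metric on $\Sigma$ is
\begin{equation}\label{opt}
N^{-2}g|_\Sigma=(8\tau)^2e^{2f}\gamma,\qquad f=-\ln(8\tau\lambda N)=-\nu-\psi-\ln8 .
\end{equation}
Dirichlet integrals on a surface are conformally invariant. So (\ref{dec}), (\ref{good}) and $I\le4\pi$ give, with norms taken in $\gamma$,
\begin{equation}\label{small}
\|\nabla\eta\|_{L^2}+\|\nabla f\|_{L^2}+\|q\|_{L^1}\le c/\sqrt L .
\end{equation}

We also need to know the size of $f$. The set $\{N\ge1/2\}$ has $\gamma$-area at least $2Q-I\ge2\pi$. By (\ref{harm}), $\int\lambda^{-1}dA_\gamma=4\pi\tau$, so the set $\{\lambda^{-1}>4\tau\}$ has $\gamma$-area at most $\pi$. It follows that
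\begin{equation}\label{norm}
f\le0\quad\text{on a set of $\gamma$-area at least $\pi$.}
\end{equation}

\subsection{Sweeping out the sphere}

These estimates give no pointwise control of the curvature or of the redshift. The next lemma shows that they nevertheless control the lengths of a whole family of loops. Its first step adapts an estimate of Brezis and Merle \cite{BM}.

\begin{lemma}
There are universal constants $\delta,c_0>0$ with the following property. Let $\gamma$ be a smooth metric on $S^2$ of area at most $4\pi$, with $K_\gamma=1+\Delta_\gamma\eta+q$, $\|\nabla\eta\|_{L^2}\le\delta$ and $\|q\|_{L^1}\le\delta$. Let $f$ be smooth, with $\|\nabla f\|_{L^2}\le1$ and $f\le0$ on a set of area at least $\pi$. Then there is a conformal parametrization by the round sphere in which every circle of latitude has length at most $c_0$ in the metric $e^{2f}\gamma$.
\end{lemma}

\noindent{\it Proof.} Write $\gamma=e^{2\varphi}\gamma_0$, with $\gamma_0$ the metric of the unit sphere in $\mathbb R^3$. By Hersch's lemma \cite{Hersch} we can choose the parametrization so that $\int x\,dA_\gamma=0$. Radii of caps will be chordal. A cap of radius $r'\le1$ and area $m$ then satisfies $m(1-r'^2/2)\le4\pi-m$, so
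\begin{equation}\label{hersch}
m\le2\pi(1+r'^2).
\end{equation}
We take $\delta\le1/2$ and put $d\mu=(1+q)dA_\gamma$. The curvature equation gives
\[
\varphi+\eta={\rm const}-\frac1{2\pi}\int\ln|x-y|\,d\mu(y).
\]

{\it Step 1: a local estimate.} Let $r\le1$ be the largest radius for which every cap of radius $r$ has $\gamma$-area at most $1$. Define
\[
P(x)=\frac1{2\pi}\int\Big(\ln\frac r{|x-y|}\Big)_+d|\mu|(y).
\]
The kernel $\ln\max(|x-y|,r)$ has Lipschitz constant $1/r$. Hence on each cap of radius $r$ there is a number $a$ such that
\begin{equation}\label{local}
|\varphi+\eta-a|\le c+P .
\end{equation}
Let $B'$ be a cap of radius $r/2$ and $B''$ the concentric cap of radius $r$. On $B'$ we have
\[
P(x)\le c+\frac1{2\pi}\int_{B''}\ln\frac{2r}{|x-y|}\,d|\mu|(y),\qquad |\mu|(B'')\le\frac32 .
\]
By Jensen's inequality, $e^{4P(x)}$ is at most $c$ times an average over $y$ of $(2r/|x-y|)^{3/\pi}$. Since $3/\pi<1$, for every round circle $\ell$ we get
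\begin{equation}\label{expP}
\int_{B'}e^{4P}dA_0\le cr^2,\qquad \int_{\ell\cap B'}e^{4P}dl_0\le cr .
\end{equation}

{\it Step 2: $r$ has a universal lower bound.} If $r<1$, some cap $B$ of radius $r$ has $\gamma$-area exactly $1$. Use Mercator coordinates $(t,\theta)$ about its centre, so that $\gamma=e^{2\Phi}(dt^2+d\theta^2)$ and $B=\{t<t_0\}$. Let a bar denote the average over $\theta$.

By (\ref{local}) and (\ref{expP}), on $B$ we have
\[
\varphi\le\bar\varphi(t_0)+c+P-\big(\eta-\bar\eta(t_0)\big).
\]
The Moser--Trudinger inequality \cite{Moser} gives $\int_Be^{4|\eta-\bar\eta(t_0)|}dA_0\le cr^2$. With (\ref{expP}) and the Cauchy--Schwarz inequality, this yields
\[
1=\int_Be^{2\varphi}dA_0\le cr^2e^{2\bar\varphi(t_0)}\le c\,e^{2\bar\Phi(t_0)} .
\]

Integrating the curvature equation over the cap $B_t$ bounded by the circle $t={\rm const}$ gives
\[
\frac d{dt}(\bar\Phi+\bar\eta)=1-\frac{\mu(B_t)}{2\pi}.
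\]
Also $|\bar\eta(t)-\bar\eta(t_0)|\le\delta\sqrt{t-t_0}$. Let $k\ge2$, and suppose that $\delta\le1/k$ and $re^k\le1/\sqrt k$. For $t_0\le t\le t_0+k$, the cap $B_t$ has radius at most $re^k$. So (\ref{hersch}) gives $\mu(B_t)/2\pi\le1+2/k$, and therefore $\bar\Phi(t)\ge\bar\Phi(t_0)-3$ on this interval. By Jensen's inequality,
\[
4\pi\ge2\pi\int_{t_0}^{t_0+k}e^{2\bar\Phi}dt\ge k/c .
\]
Here $c$ does not depend on $k$ or $\delta$. We fix $k$ so large that this inequality is false, and set $\delta=1/k$. Then $r>e^{-k}/\sqrt k$.

{\it Step 3: the lengths.} A universal number of caps now covers the sphere. So (\ref{local}) holds globally with a single number $a$, and $e^{4P}$ has bounded integral over the sphere and over every round circle.

Normalize $\eta$ to have zero mean with respect to $\gamma_0$. The area bound and Jensen's inequality show that the mean of $\varphi$ is at most zero. Hence $a\le c$ and
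\[
\varphi\le c+P-\eta .
\]
The H\"older and Moser--Trudinger inequalities now give $\int e^{3\varphi}dA_0\le c$. The set $\{f\le0\}$ has $\gamma$-area at least $\pi$, so by H\"older's inequality its round area is at least $1/c$. By the Poincar\'e inequality, the round mean $f_0$ of $f$ is at most $c$.

Put $v=f-f_0-\eta$, which has zero mean and $\|\nabla v\|_{L^2}\le2$. A circle of latitude $\ell$ has length
\[
\int_\ell e^{f+\varphi}dl_0\le c\Big(\int_\ell e^{2P}dl_0\Big)^{1/2}\Big(\int_\ell e^{2v}dl_0\Big)^{1/2}.
\]
The first factor is bounded. For the second, let $\varrho\le1$ be the Euclidean radius of $\ell$. Integration in the Mercator coordinate shows that the mean $\bar v$ of $v$ on $\ell$ is at most $c(1+|\ln\varrho|^{1/2})$. The Lebedev--Milin inequality \cite{OPS}, applied on a cap bounded by $\ell$, says that the mean of $e^{2(v-\bar v)}$ on $\ell$ is at most $\exp(\|\nabla v\|_{L^2}^2/\pi)$. Hence
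\[
\int_\ell e^{2v}dl_0\le c\varrho\exp\big(c|\ln\varrho|^{1/2}\big)\le c .\qquad\square
\]

We now fix $L$ so that (\ref{good}) holds and the right side of (\ref{small}) is at most $\delta$. By (\ref{Kgamma}), (\ref{small}) and (\ref{norm}), Lemma 1 applies to $\Sigma$. Since $\Sigma$ encloses the horizon, its circles of latitude form a sweepout. By (\ref{opt}), each of them can be travelled in time at most $8\tau c_0\le16Lc_0M$. We have proved the following.

\begin{theorem}
There is a universal constant $c_*$ such that every static black hole (\ref{static}) obeying the dominant energy condition has a closed light ray with period $T_*$, and
\begin{equation}
T_*\le c_*M .
\end{equation}
\end{theorem}

Some restriction on the pressure is necessary. Keep the Schwarzschild spatial metric, and multiply its lapse by a smooth increasing function that equals $\kappa\ll1$ for $r\le r_1$ and $1$ for $r\ge2r_1$. The density vanishes and the mass is still $M$. But every closed light ray has period at least $2\pi\min(r_1,3\sqrt3M/\kappa)$, which can be arbitrarily large. So the hypothesis $\epsilon\ge0$ of \cite{PL1} is not sufficient outside the class of metrics treated there.

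\section{The extreme orbital period in rotating hairy black holes}

\subsection{The period and the light rings}

We write a stationary, axisymmetric and circular metric in quasi-isotropic coordinates,
\begin{equation}\label{rot}
ds^2=-N^2dt^2+\rho^2e^{2u}(d\phi-\omega\,dt)^2+e^{2u+2\alpha}(d\rho^2+dz^2),\qquad r=\sqrt{\rho^2+z^2}\ge r_H>0 .
\end{equation}
The functions $N,u,\alpha,\omega$ are smooth and axisymmetric, and $\alpha=0$ on the axis. The horizon $r=r_H$ is regular and non-degenerate, so that
\[
N=0,\qquad \partial_rN>0,\qquad \partial_ru=-1/r_H,\qquad \partial_r\alpha=0
\]
there, and $\omega=\Omega_H+O(N^2)$ nearby. Outside the horizon $N>0$. At infinity $u,\alpha=O(r^{-1})$, $\omega=O(r^{-3})$ and $N=1-M/r+O(r^{-2})$, with derivatives decaying as before and $M$ the ADM mass.

The ansatz of \cite{HR,Peng} takes this form when its radial coordinate is written as $r(1+r_H/r)^2$. We do not assume reflection symmetry.

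Put $\nu=\ln N$ and $h=\rho e^u/N$. Along a future-directed causal curve, $\pm d\phi/dt\le\Omega_\pm$, where
\begin{equation}
\Omega_\pm=1/h\pm\omega .
\end{equation}
Where $\Omega_\pm>0$, light can circle the axis in the corresponding sense with period $2\pi/\Omega_\pm$.

This circle is a geodesic exactly when $\nabla\Omega_\pm=0$, which is the criterion of \cite{Hod1,Peng,CH}. To see it, take the Killing field $\xi=\partial_t+\Omega\partial_\phi$ with $\Omega$ constant. It satisfies
\[
\nabla_\xi\xi=-\tfrac12\nabla(\xi\cdot\xi),\qquad \xi\cdot\xi=\rho^2e^{2u}(\Omega-\Omega_+)(\Omega+\Omega_-),
\]
and $\Omega_++\Omega_->0$.

Let $\Gamma$ be any path off the axis in the $(\rho,z)$ half-plane that runs from the horizon to infinity and follows $z=0$ near both ends. The line $z=0$ is one such path. We shall show that $\Omega_\pm$ cannot be small everywhere on $\Gamma$.

From now on $\nabla$, $\Delta$ and $d^3x$ refer to the flat three-dimensional metric, and $\Delta_2=\partial_\rho^2+\partial_z^2$. Let $\epsilon$ and $p_i$ be the density and pressures measured by observers of zero angular momentum. Define
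\[
\hat\epsilon=8\pi\epsilon\,e^{2u+2\alpha},\qquad k=h|\nabla\omega|,\qquad W=N\rho e^u .
\]
The Einstein equations \cite{BW}, together with $|p_i|\le\epsilon$, give
\begin{align}
-2\Delta u-\Delta_2\alpha&=|\nabla u|^2+\hat\epsilon+k^2/4,\label{ham}\\
\Delta\nu+|\nabla\nu|^2+\nabla u\cdot\nabla\nu&=k^2/2+4\pi e^{2u+2\alpha}(\epsilon+p_\rho+p_z+p_\phi)\le k^2/2+2\hat\epsilon,\label{lapse}\\
\Delta_2W&=8\pi e^{2u+2\alpha}(p_\rho+p_z)W\le2\hat\epsilon\,W.\label{Weq}
\end{align}

\subsection{Two tools}

The first tool is Brill's mass formula \cite{Brill}, in a form with a horizon due to Chru\'sciel and Nguyen \cite{CN}. Put $s=r_H^2/r^2$, multiply (\ref{ham}) by $1+s$ and integrate over $r>r_H$.

The function $\rho(1+s)$ is annihilated by $\Delta_2$. It vanishes on the axis and has zero radial derivative on the horizon. So the term in $\alpha$ contributes only at infinity. The total boundary term there is the ADM integral
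\[
\lim\oint(-2\partial_ru-\partial_r\alpha+\alpha/r)\,dS=8\pi M .
\]
The term in $u$ also contributes $-\int4sr^{-1}\partial_ru\,d^3x$, and a horizon term $-16\pi r_H=-\int4sr^{-2}d^3x$. Therefore
\begin{equation}\label{brill}
8\pi M=\int\Big[(1+s)\big(\hat\epsilon+k^2/4\big)+|\nabla u|^2+s|\nabla u+2\nabla\ln r|^2\Big]d^3x .
\end{equation}
With $\hat u=u-\ln(1+s)$, the last two terms equal $(1+s)|\nabla\hat u|^2+4s/[(1+s)r^2]$. Hence
\begin{equation}\label{budget}
M\ge\frac{\pi r_H}2+E_1+E_2,\qquad E_1=\frac1{8\pi}\int(1+s)|\nabla\hat u|^2d^3x,\qquad E_2=\frac1{8\pi}\int(1+s)\hat\epsilon\,d^3x .
\end{equation}

The second tool converts such integrals into information on $\Gamma$. It is a one-sided version of the comparison with a disc by Steiner symmetrization \cite{PS}. The equilibrium charge distribution on a disc of radius $a$ is the probability measure
\[
d\sigma=\frac{\rho\,d\rho}{a\sqrt{a^2-\rho^2}},\qquad 0<\rho<a ,
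\]
and it satisfies
\begin{equation}\label{moments}
\int\rho\,d\sigma=\frac{\pi a}4,\qquad \int\frac{d\sigma}\rho=\frac\pi{2a},\qquad \int\ln\rho\,d\sigma=\ln(2a)-1 .
\end{equation}

\begin{lemma}
Let $f(\rho,z)\ge0$ be locally Lipschitz for $\rho>\rho_0\ge0$ and tend to zero at infinity. Let $m(\rho)\in[0,1]$ be non-decreasing, with $m=0$ for $\rho\le\rho_0$. Then
\begin{equation}
\int m(\rho)\max_zf(\rho,z)\,d\sigma\le\Big(\frac1{8a}\int m^2\big[f_z^2+(f_\rho)_-^2\big]d^3x\Big)^{1/2}.
\end{equation}
\end{lemma}

\noindent{\it Proof.} By truncation and approximation we may work on $\rho\ge\rho_1>\rho_0$, with $f$ piecewise affine, of bounded support, and with $f_z\neq0$ on each piece where $f>0$.

Let $f^*$ be the symmetric decreasing rearrangement of $f$ along each vertical line. For almost every $\rho$ and almost every $t\in(0,\max_zf)$, the equation $f=t$ has finitely many roots $z_i$, and at least two. Put $Z=\sum_i|f_z(z_i)|^{-1}$. Differentiating the length of $\{z:f>t\}$ shows that, where $f^*=t$,
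\[
|f^*_z|=\frac2Z,\qquad f^*_\rho=\frac1Z\sum_i\frac{f_\rho(z_i)}{|f_z(z_i)|}.
\]
The Cauchy--Schwarz inequality gives
\[
Z\big[(f^*_z)^2+(f^*_\rho)_-^2\big]\le\sum_i\frac{f_z^2+(f_\rho)_-^2}{|f_z|}\Big|_{z_i}.
\]
Integration in $t$ shows that rearrangement does not increase the right side of the lemma. Also $f^*(\rho,0)=\max_zf$.

Let $V$ be the harmonic function that equals $1$ on the disc and vanishes at infinity. It has $\int|\nabla V|^2d^3x=8a$, and its flux leaves the disc with distribution $8a\,d\sigma$. Its field lines are hyperbolae along which $\rho$ increases. Along the line that starts at radius $\rho'$ we therefore have
\[
m(\rho')f^*(\rho',0)\le\int m\big[(f^*_z)^2+(f^*_\rho)_-^2\big]^{1/2}dl .
\]
Integrating against the flux turns $dl$ into $|\nabla V|d^3x$. The Cauchy--Schwarz inequality completes the proof. $\square$

\subsection{The faster sense of rotation}

Let $b=\inf_\Gamma h$. We pass to the Weyl coordinates $\tilde\rho=\rho(1-s)$, $\tilde z=z(1+s)$. They map the exterior conformally onto the half-plane $\tilde\rho>0$, and $\Gamma$ meets every line $\tilde\rho={\rm const}$.

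Write $W=\tilde\rho e^\beta$, where $\beta$ is bounded and is $O(r^{-1})$ at infinity. Since $\rho^2(1+s)^2\le\tilde\rho^2+4r_H^2$ and $\ln(1+x^2)\le x$ for $x\ge0$,
\begin{equation}\label{lnh}
\ln h=\ln\frac{\rho^2(1+s)^2e^{2\hat u}}W\le\ln\tilde\rho+\frac{2r_H}{\tilde\rho}+2\hat u-\beta .
\end{equation}
We take the supremum over each vertical line and integrate against $d\sigma(\tilde\rho)$. The left side is then at least $\ln b$.

For $\hat u$ we apply Lemma 2 in the Weyl coordinates, with $m=1$ and $f=\hat u_+$. By conformal invariance and $\tilde\rho\le\rho(1+s)$, the Dirichlet integral is at most $8\pi E_1$. So this term contributes at most $2\sqrt{\pi E_1/a}$.

For $\beta$, equation (\ref{Weq}) implies $\Delta_2(\tilde\rho\beta)\le2\hat\epsilon\tilde\rho$. The measure $d\mu=2\hat\epsilon\tilde\rho\,d\rho\,dz$ has total mass at most $8E_2$. The function $\tilde\rho\beta$ is bounded and vanishes on the boundary of the half-plane. By the maximum principle, $-\tilde\rho\beta$ is at most the Dirichlet Green potential of $\mu$. The Green function is largest when its two points have the same height, so
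\[
-\beta\le\frac1{2\pi\tilde\rho}\int\ln\Big|\frac{\tilde\rho+\rho'}{\tilde\rho-\rho'}\Big|\,d\mu ,
\]
where $\rho'$ is the Weyl radius of the source point. We therefore need to bound
\[
j(\rho')=\int_0^a\ln\Big|\frac{x+\rho'}{x-\rho'}\Big|\frac{dx}{\sqrt{a^2-x^2}} .
\]
It decreases for $\rho'>a$. For $\rho'=a\cos t$ with $0\le t<\pi/2$, the cosine series of the logarithm gives
\[
j=4\sum_{n\ge0}\frac{(-1)^n\cos(2n+1)t}{(2n+1)^2},\qquad \frac{dj}{dt}=-2\ln(\sec t+\tan t)\le0 .
\]
Hence $j\le4\mathcal G$, where $\mathcal G=0.9159\ldots$ is Catalan's constant. The term $-\beta$ thus contributes at most $c_1E_2/a$, with $c_1=16\mathcal G/\pi\approx4.665$.

Combining these estimates with (\ref{moments}) and (\ref{budget}), we get
\[
\ln b\le\ln(2a)-1+\frac{\pi r_H}a+2\sqrt{\frac{\pi E_1}a}+\frac{c_1E_2}a\le\ln(2a)-1+\frac\pi{c_1}+\frac{c_1M}a .
\]
The second step uses $c_1\ge2$ and $2\sqrt{\pi E_1/a}\le\pi/c_1+c_1E_1/a$. Choosing $a=c_1M$ gives $b\le2c_1e^{\pi/c_1}M<18.5M$. Since $\max(\Omega_+,\Omega_-)\ge1/h$, we conclude that
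\begin{equation}\label{fast}
\sup_\Gamma\max(\Omega_+,\Omega_-)>\frac1{18.5M}.
\end{equation}

\subsection{Each sense of rotation}

Frame dragging slows an orbit that runs against it, and can forbid such an orbit altogether. To treat each sense separately we need to control $\omega$ as well as $h$.

Put $\chi=1-r_H/r$, and define the vector fields $\mathbf U=\chi\nabla u$, $\mathbf V=\chi\nabla\nu$ and $\mathbf G=\nabla\chi$. Multiplying (\ref{lapse}) by $\chi^2$ and integrating by parts gives
\begin{equation}\label{one}
4\pi M+\int\big(|\mathbf V|^2+\mathbf U\cdot\mathbf V-2\mathbf G\cdot\mathbf V\big)d^3x\le\int\big(2\hat\epsilon+k^2/2\big)d^3x .
\end{equation}
With $t=r_H/r\le1$ and $y=r\partial_ru$, we have $(2t-t^2)y^2+t^2(y+2)^2\ge2t^2(2-t)\ge2t^2$. This shows that
\[
|\nabla u|^2+s|\nabla u+2\nabla\ln r|^2\ge|\mathbf U|^2+2|\mathbf G|^2 .
\]
Combining (\ref{one}) with four times (\ref{brill}), we obtain
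\[
\int\Big(\tfrac12k^2+4|\mathbf U|^2+\mathbf U\cdot\mathbf V+|\mathbf V|^2-2\mathbf G\cdot\mathbf V+8|\mathbf G|^2\Big)d^3x\le28\pi M .
\]
Now $8|\mathbf G|^2-2\mathbf G\cdot\mathbf V\ge-\frac18|\mathbf V|^2$, and $4|\mathbf U|^2+\mathbf U\cdot\mathbf V+\frac78|\mathbf V|^2\ge\frac12|\mathbf U-\mathbf V|^2$. So the function $\vartheta=u-\nu=\ln(h/\rho)$ satisfies
\begin{equation}\label{energy}
\int\chi^2\big(|\nabla\vartheta|^2+k^2\big)d^3x\le56\pi M .
\end{equation}

Suppose that $\Omega_+\le1/b$ everywhere on $\Gamma$, for some $b>0$. Then $v=h(1/b-\omega)$ is at least $1$ on $\Gamma$. Define
\[
\Psi={\rm arcsinh}\,v,\qquad \Psi_0={\rm arcsinh}(\rho/b),\qquad f=(\Psi-\Psi_0)_+ .
\]
The function $f$ tends to zero at infinity, because $|\Psi-\Psi_0|\le|\vartheta|+h|\omega|$. Differentiation gives
\[
\nabla(\Psi-\Psi_0)=(\tanh\Psi-\tanh\Psi_0)\nabla\ln\rho+\frac{v\nabla\vartheta-h\nabla\omega}{\sqrt{1+v^2}} .
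\]
Where $f>0$, the first term on the right points in the direction of increasing $\rho$. The square of the second term is at most $|\nabla\vartheta|^2+k^2$. Hence
\[
f_z^2+(f_\rho)_-^2\le|\nabla\vartheta|^2+k^2 .
\]

We apply Lemma 2 with $\rho_0=r_H$ and $m=(1-r_H/\rho)_+\le\chi$. The path $\Gamma$ meets every vertical line with $\rho>r_H$. On each such line, $\max_zf\ge\zeta-\rho/b$, where $\zeta={\rm arcsinh}\,1=0.8813\ldots$. Using (\ref{moments}), (\ref{energy}) and $\pi r_H/2\le M$, we find
\[
\zeta\Big(1-\frac Ma\Big)-\frac{\pi a}{4b}\le\sqrt{\frac{7\pi M}a}.
\]
For $a=64M$ this gives $16\pi M/b\ge0.8675-0.5862>0.28$, so $b<180M$. Reversing $\phi$ gives the same result for $\Omega_-$. Thus, on every path $\Gamma$,
\begin{equation}\label{both}
\sup_\Gamma\Omega_+>\frac1{180M},\qquad \sup_\Gamma\Omega_->\frac1{180M}.
\end{equation}

It remains to produce the light rings. Along $z=0$, the function $\Omega_\pm$ tends to $\pm\Omega_H$ at the horizon and to zero at infinity. On a semicircle close to the horizon it is uniformly larger than $\pm\Omega_H$, because $1/h\ge{\rm const}\cdot N$ there while $\omega-\Omega_H=O(N^2)$.

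With reflection symmetry, $\Omega_\pm$ therefore attains its maximum on $z=0$ at an interior point. The $z$-derivative also vanishes there, so this point is a light ring. Its period obeys (\ref{both}), and the faster of the two rings obeys (\ref{fast}).

Without reflection symmetry, set $\Omega^*_\pm=\inf_\Gamma\sup_\Gamma\Omega_\pm$. This number is finite, is at least $1/(180M)$, and exceeds $\pm\Omega_H$. It is the mountain-pass value of $\Omega_\pm$ between two points of $z=0$, one close to the horizon and one far away. We make the open meridional domain complete with the metric $(d\rho^2+dz^2)/l^2$, where $l$ is smooth and comparable to the smaller of $M$ and the distance to the boundary.

Consider a sequence that leaves every compact set while $\Omega_\pm\to\Omega^*_\pm$. After passing to a subsequence, there are two possibilities.
\begin{itemize}
\item It approaches a pole of the horizon, with $(r-r_H)/\rho$ bounded above and below. There $\Omega_\pm\approx\pm\Omega_H+{\rm const}\cdot(r-r_H)/\rho$.
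\item It goes to infinity, with $\rho$ bounded above and below. There $\Omega_\pm\approx1/\rho$.
\end{itemize}
In both cases $l|\nabla\Omega_\pm|$ stays away from zero. So the Palais--Smale condition holds at the level $\Omega_\pm^*$, and the mountain-pass theorem gives a critical point at this level. We arrive at the second result.

\begin{theorem}
Let a black hole (\ref{rot}) obey the dominant energy condition. For each sense of rotation it has a light ring whose period is the extreme value $T_\pm=2\pi/\Omega^*_\pm$, and
\begin{equation}
T_\pm\le360\pi M .
\end{equation}
Every path $\Gamma$ contains a point where light can circle the axis in time less than $37\pi M$. If the black hole is reflection symmetric, the fastest equatorial circle in each sense is a light ring with period less than $360\pi M$, and the faster of the two has period
\begin{equation}
T_{\min}<37\pi M .
\end{equation}
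\end{theorem}

In the general case the inequality for $T_\pm$ is also strict, since the choice $a=64M$ above gives $b<179.6M$.

A minimally coupled scalar field with non-negative potential obeys the dominant energy condition, although its pressures can be negative. So Theorem 2 covers all non-extremal Kerr black holes with scalar hair \cite{HR}, whatever fraction of the mass the hair carries. It also covers Proca hair, electromagnetic fields, and discs or tori of matter obeying the same condition, provided the metric is circular.

\section{Conclusions}

Earlier work identified the equatorial circle of extreme period with a null geodesic. We have shown that the dominant energy condition also bounds the value of this period by the total mass. For a static black hole no spatial symmetry is needed: the min-max travel time over loops is the period of a closed light ray and is at most $c_*M$. For a rotating, axisymmetric and circular black hole, each sense of rotation has a light ring with period below $360\pi M$. With reflection symmetry, the fastest equatorial one has period below $37\pi M$.

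We have not computed $c_*$, and we do not expect the explicit constants to be optimal. For comparison, the Schwarzschild period is $6\sqrt3\pi M$, and the retrograde period of Kerr approaches $14\pi M$ in the extremal limit. The proofs assume a single non-degenerate horizon and do not cover non-circular rotating metrics.

\end{document}
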